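\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\mm}{\mathbf m}

\begin{document}

\title{On Koszul Gorenstein domains and unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $h$-vector of a Koszul Gorenstein domain need not be
unimodal. In fact, any prescribed ordering of consecutive entries can occur,
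and it can be repeated a number of times proportional to the socle degree. Our
rings are defined by Gr\"obner bases of quadrics. They include coordinate rings
of smooth complex projective varieties of every positive dimension, and of
monomial curves over every field.
\end{abstract}
\maketitle

\section{Introduction}

The $h$-vector $(h_0,\dotsc,h_s)$ of a standard graded Gorenstein ring is
symmetric, but it need not be unimodal, see \cite[Example 4.3]{S1}. For Artinian
rings it can have arbitrarily many valleys \cite{Bo}. Holleben and Nicklasson
\cite{HN} proved that $h_1,\dotsc,h_{\lfloor s/2\rfloor}$ can even come in any
prescribed order; they call this a \emph{roller coaster} theorem.

Integral domains were expected to behave better. The conjecture that a standard
graded Gorenstein domain has a unimodal $h$-vector goes back to Hibi
\cite[Conjecture 1.5]{Hi} and Stanley \cite[Conjecture 4(a)]{S2}. It holds for
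normal affine semigroup rings, see \cite{BR} and \cite{APP}. Very recently Hibi
and Miyashita \cite{HM} disproved it by means of two examples, a smooth curve
and a monomial curve. Each of the two $h$-vectors has a single valley, and
neither curve is cut out by quadrics, see Remark \ref{rmk:HM}.

This leaves open the case of \emph{Koszul} rings, that is, rings over which the
residue field has a linear resolution. The $h$-vectors of Koszul Gorenstein
rings have been studied in their own right in connection with the Charney--Davis
and Neggers--Stanley conjectures, see \cite{RW}. The pathological Koszul
Gorenstein rings of \cite{DV} and \cite{HN} are Nagata idealisations, so they
are not reduced.

In this paper we settle the Koszul case in the negative, by proving a roller
coaster theorem for Koszul Gorenstein domains. Let $\pi$ be a permutation of
$\{1,\dotsc,q\}$. We say that $\pi$ \emph{occurs at $j$} in $(h_0,\dotsc,h_s)$
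if $0\le j\le s/2-q$ and
\[
h_{j+\pi(1)}<h_{j+\pi(2)}<\dotsb<h_{j+\pi(q)}.
\]

\begin{mt}
Fix a permutation $\pi$ and one of the following classes of standard graded
domains:
\begin{enumerate}
\item the coordinate rings of smooth projectively normal complex varieties of a
given dimension $n\ge1$;
\item the coordinate rings of projective monomial curves over a given field.
\end{enumerate}
Then there is an $\varepsilon>0$ such that, for infinitely many $s$, the class
contains a Gorenstein ring of socle degree $s$ which is defined by a Gr\"obner
basis of quadrics and in whose $h$-vector $\pi$ occurs at least $\varepsilon s$
times.
\end{mt}

This is Theorem \ref{thm:main}. In particular the number of valleys can grow
linearly with $s$, which is the largest possible order of growth; see Corollary
\ref{cor:valleys}. An explicit smooth curve with $s=32$ is given in Subsection
\ref{ssec:example}.

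The idea is to prescribe the Artinian reduction first and to find the variety
afterwards. We start from an Artinian Gorenstein algebra with generators of
degrees $1$ and $c$, almost all of whose length lies in a controlled set of
degrees. Its Hilbert function is then close to a binomial distribution
multiplied by a function of period $c-1$. We lift this algebra to a domain, in
two different ways, and we pass to the $c$-th Veronese subring. The latter is
standard graded and quadratic. Since $c$ and $c-1$ are coprime, the periodic
factor is still visible in its $h$-vector.

Several ingredients come from earlier work. The first example of \cite{HM} is
also a Veronese subring of a ring with generators of two degrees, namely of a
weighted complete intersection. Our Artinian building blocks are idealisations,
as in \cite{S1}; up to the grading, they are among the algebras studied in
\cite{GZ} and \cite{DV}. Proposition \ref{prop:veronese} is a weighted variant
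of the results on Veronese subrings in \cite{ERT} and \cite{Bl}.

\section{Preliminaries}

Throughout, $\KK$ is a field. A \emph{graded algebra} is a finitely generated
commutative $\KK$-algebra $S=\bigoplus_{j\ge0}S_j$ with $S_0=\KK$. It is
\emph{standard} if it is generated by $S_1$, and $H_S(t)$ denotes its Hilbert
series. The letters $n\ge1$ and $c\ge3$ stand for integers, and
$P:=\KK[\theta_0,\dotsc,\theta_n]$ with $\deg\theta_i=1$. The \emph{Veronese
subring} $S^{(c)}$ is graded by $(S^{(c)})_j=S_{cj}$. We put
\[
[c]:=1+t+\dotsb+t^{c-1}.
\]

\subsection{Gorenstein rings and their Artinian reductions}

If $R$ is a standard graded algebra of Krull dimension $d$, then
$H_R(t)=(h_0+\dotsb+h_st^s)/(1-t)^d$ with $h_s\ne0$, and $(h_0,\dotsc,h_s)$ is
the \emph{$h$-vector} of $R$. If $R$ is Gorenstein, we call $s$ its \emph{socle
degree}.

We use two standard facts, see \cite[Chapter 3]{BH}. A graded algebra is
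Gorenstein if and only if its quotient by a homogeneous regular sequence is
Gorenstein. An Artinian graded algebra $A$ with top degree $\sigma$ is
Gorenstein if and only if $\dim A_\sigma=1$ and all the pairings
$A_i\times A_{\sigma-i}\to A_\sigma$ are perfect; then $\sigma$ is also called
the socle degree of $A$.

\begin{df}
Let $A$ be an Artinian graded algebra. A \emph{lifting} of $A$ is a graded
$P$-algebra $S$ which is free as a $P$-module and satisfies
$S/(\theta_0,\dotsc,\theta_n)\cong A$ as graded algebras.
\end{df}

\begin{lem}\label{lem:gor}
Let $A$ be Artinian Gorenstein of socle degree $\sigma\equiv n+1\pmod c$, and
let $S$ be a lifting of $A$. Then $R:=S^{(c)}$ is Gorenstein of dimension $n+1$,
and $H_R(t)=(h_0+\dotsb+h_st^s)/(1-t)^{n+1}$, where
\[
cs=\sigma+(n+1)(c-1)
\]
and $h_j$ is the coefficient of $t^{cj}$ in $H_A(t)\,[c]^{n+1}$.
\end{lem}

\begin{proof}
The ring $S$ is Gorenstein, and it is finite and free over
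$\KK[\theta_0^c,\dotsc,\theta_n^c]$. Hence
$C:=S/(\theta_0^c,\dotsc,\theta_n^c)$ is Artinian Gorenstein, with Hilbert
series $H_A(t)[c]^{n+1}$ and socle degree $cs$. Being a graded direct summand of
$S$, the ring $R$ is also free over $\KK[\theta_0^c,\dotsc,\theta_n^c]$, and
$R/(\theta_0^c,\dotsc,\theta_n^c)=C^{(c)}$. The pairings
$C_{cj}\times C_{c(s-j)}\to C_{cs}$ are perfect, so $C^{(c)}$ is Gorenstein, and
therefore so is $R$.
\end{proof}

\subsection{Gr\"obner bases of quadrics}

A standard graded algebra defined by a Gr\"obner basis of quadrics is Koszul,
see for instance \cite{CDR}. We need a weighted form of this condition.

\begin{df}
A graded algebra is \emph{$c$-quadratic} if it is isomorphic to $\KK[Z,U]/I$,
where $Z$ is a finite set of variables of degree $1$, $U$ is a finite set of
variables of degree $c$, and $I$ is a homogeneous ideal whose initial ideal, for
some term order, is generated by products of two (possibly equal) variables.
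\end{df}

A tensor product of $c$-quadratic algebras is $c$-quadratic, because the union
of Gr\"obner bases in disjoint sets of variables is a Gr\"obner basis for the
product order.

\begin{lem}\label{lem:lift}
Every lifting of a $c$-quadratic Artinian algebra is $c$-quadratic.
\end{lem}

\begin{proof}
Let $A=\KK[Z,U]/I_0$, and let $<_0$ be a term order for which the initial ideal
$J$ of $I_0$ is generated by products of two variables. Lift the variables to
homogeneous elements of the lifting $S$. This gives $S=\KK[\theta,Z,U]/I$.

Compare monomials $\theta^\alpha w$, with $w\in\KK[Z,U]$, first by their degree,
then by the degree of $w$, then by applying $<_0$ to $w$, and finally by the
lexicographic order on $\alpha$. This is a term order. For each homogeneous
$g\in I_0$ there is a $g'\in(\theta)$ of the same degree with $g-g'\in I$, and
$g-g'$ has the same initial term as $g$. So the initial ideal of $I$ contains
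$J\,\KK[\theta,Z,U]$. The quotients by these two monomial ideals both have
Hilbert series $H_A(t)/(1-t)^{n+1}$, hence the ideals are equal.
\end{proof}

\begin{prop}\label{prop:veronese}
If $S$ is $c$-quadratic, then $S^{(c)}$ is standard graded and is defined by a
Gr\"obner basis of quadrics.
\end{prop}

\begin{proof}
Write $S=\KK[Z,U]/I$, with a term order $<$ as in the definition. Call a
monomial \emph{standard} if it is not in the initial ideal of $I$. The standard
monomials of degree divisible by $c$ form a basis of $S^{(c)}$. Fix a total
order on $Z$ and write monomials in $Z$ as non-decreasing words.

Let $T$ be the polynomial ring with one variable $y_\mu$ for each standard
monomial $\mu$ of degree $c$. Thus $\mu$ is either an element of $U$ or a word
of length $c$ in $Z$. Define $\varphi\colon T\to\KK[Z,U]$ by
$\varphi(y_\mu)=\mu$. If $w$ is standard of degree divisible by $c$, then the
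length of its $Z$-part is divisible by $c$. Cutting this word into consecutive
pieces of length $c$, and keeping the factors from $U$, we get a monomial
$Y_w\in T$ with $\varphi(Y_w)=w$. We call the $Y_w$ \emph{sorted} monomials.
They map to a basis of $S^{(c)}$; in particular $S^{(c)}$ is standard graded.

Order the variables $y_\mu$ attached to words by the lexicographic order of the
words, and let the remaining variables be larger than these. For monomials of
$T$, set $Y\prec Y'$ if either $\varphi(Y)<\varphi(Y')$, or
$\varphi(Y)=\varphi(Y')$ and $Y$ is smaller than $Y'$ in the graded reverse
lexicographic order. This is a term order.

Let $Y$ be a monomial of degree two which is not sorted. Modulo $I$ we have
$\varphi(Y)\equiv\sum\lambda_ww$, where the $w$ are standard of degree $2c$ and
$w\le\varphi(Y)$. Hence
\begin{equation}\label{eq:gb}
Y-\sum\lambda_wY_w
\end{equation}
vanishes in $S^{(c)}$. Its initial term is $Y$. This is clear if $\varphi(Y)$ is
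not standard. If $w=\varphi(Y)$ is standard, then $w$ is a word of length $2c$
in $Z$, since otherwise it has only one preimage. The first piece $\mu$ of $w$
is its smallest divisor of length $c$, and $y_\mu$ divides $Y_w$ but not $Y$.
Thus $Y_w\prec Y$.

Finally, let $Y$ be a monomial all of whose divisors of degree two are sorted.
Any product of two variables dividing $\varphi(Y)$ involves at most two factors
of $Y$, so $\varphi(Y)$ is standard. Moreover, if the words occurring in $Y$ are
listed in lexicographic order, the last letter of each is at most the first
letter of the next. So $Y$ is sorted. As the sorted monomials are linearly
independent in $S^{(c)}$, the quadrics \eqref{eq:gb} form a Gr\"obner basis.
\end{proof}

\section{On Koszul Gorenstein domains}

By the previous section, the properties we are interested in can be read off an
Artinian reduction. We first choose this reduction and compute the resulting
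$h$-vector. We then construct liftings which are domains.

\subsection{Idealisations and their Macaulay polynomials}\label{ssec:blocks}

A \emph{block} of \emph{length} $e$ is a tuple $\mm=(m_1,\dotsc,m_e)$ of
integers $m_i\ge3$, where $1\le e\le c$. Put
\[
B(\mm):=\bigotimes_{i=1}^e
\KK[z_{i,1},\dotsc,z_{i,m_i-1}]/(z_{i,1},\dotsc,z_{i,m_i-1})^2,
\qquad \deg z_{i,b}=1.
\]
With the convention $z_{i,0}=1$, a basis of $B(\mm)$ is given by the monomials
$z_a:=\prod_iz_{i,a_i}$ with $0\le a_i<m_i$. The degree of $z_a$ is the number
$|a|$ of non-zero entries of $a$. Let $z_a^*$ be the dual basis of the
$B(\mm)$-module $B(\mm)^\vee:=\operatorname{Hom}_\KK(B(\mm),\KK)$. We define
\[
A(\mm):=B(\mm)\oplus B(\mm)^\vee,\qquad z_a^*z_b^*=0,\qquad
\deg z_a^*=c+e-|a|.
\]
The algebra $A(\mm)$ is generated by the $z_{i,b}$ and by the elements
$u_\alpha:=z_\alpha^*$ with $|\alpha|=e$, which have degree $c$. In the language
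of apolarity, its Macaulay polynomial is the multilinear form
$\sum_\alpha U_\alpha Z_{1,\alpha_1}\dotsm Z_{e,\alpha_e}$ in the dual
variables.

\begin{lem}\label{lem:block}
The algebra $A(\mm)$ is $c$-quadratic and Gorenstein of socle degree $c+e$, and
\begin{equation}\label{eq:block}
H_{A(\mm)}(t)=\prod_{i=1}^e\bigl(1+(m_i-1)t\bigr)
+t^c\prod_{i=1}^e\bigl((m_i-1)+t\bigr).
\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{eq:block} counts the basis elements. The top degree part is
spanned by $z_0^*$, and the $z_0^*$-component of $z_az_b^*$ is $1$ if $a=b$ and
$0$ otherwise. So $A(\mm)$ is Gorenstein.

Let $b,b'\ge1$. The following expressions vanish in $A(\mm)$:
\[
z_{i,b}z_{i,b'},\qquad u_\alpha u_\beta,\qquad
z_{i,b}u_\alpha\ \ (b\ne\alpha_i),\qquad
z_{i,\alpha_i}u_\alpha-z_{i,1}u_{\alpha'}\ \ (\alpha_i\ne1),
\]
where $\alpha'$ is $\alpha$ with its $i$-th entry replaced by $1$. Take a
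lexicographic order in which the $z$'s are larger than the $u$'s and
$z_{i,b}>z_{i,1}$ for $b>1$. The monomials divisible by none of the initial
terms of these relations are the $z_a$ and the products
$u_\alpha\prod_{i\in K}z_{i,1}$, where $K\subset\{1,\dotsc,e\}$ and $\alpha_i=1$
for all $i\in K$. Such a product equals $z_a^*$, where $a$ is obtained from
$\alpha$ by setting the entries in $K$ to zero. So these monomials map
bijectively onto a basis of $A(\mm)$, and the relations form a Gr\"obner basis.
\end{proof}

\begin{df}
A graded $P$-algebra is \emph{of type $(\mm_1,\dotsc,\mm_N)$} if it is a lifting
of $A(\mm_1)\otimes\dotsb\otimes A(\mm_N)$.
\end{df}

Lemmas \ref{lem:gor}, \ref{lem:lift} and \ref{lem:block} and Proposition
\ref{prop:veronese} give at once:

\begin{cor}\label{cor:type}
Let $S$ be of type $(\mm_1,\dotsc,\mm_N)$, and assume that the sum of the
lengths of the blocks is congruent to $n+1$ modulo $c$. Then $S^{(c)}$ is a
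standard graded Gorenstein algebra of dimension $n+1$, defined by a Gr\"obner
basis of quadrics.
\end{cor}

\subsection{The $h$-vector}

The permutation will be encoded in the lengths of a fixed set of blocks, by
means of the following lemma.

\begin{lem}\label{lem:sums}
Given positive integers $b_1,\dotsc,b_q$, there are positive integers $D$ and
$a_1,\dotsc,a_p$ such that, for $1\le i\le q$, the coefficient of $t^{D+i}$ in
$\prod_{l=1}^p(1+t^{a_l})$ is $b_i$.
\end{lem}

\begin{proof}
Let $i_1,\dotsc,i_\nu$ be a list in which each $i$ appears $b_i$ times. Choose
an integer $G>3q\nu+q$, and set $p=2\nu$, $D=2G$ and
\[
a_l=G-ql,\qquad a_{\nu+l}=G+ql+i_l\qquad(1\le l\le\nu).
\]
We count the subsums lying in $[D+1,D+q]$. A single term is less than $D$, and a
sum of three or more terms exceeds $D+q$. Two terms of the first kind give less
than $D$, and two of the second kind give more than $D+q$. Finally,
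$a_l+a_{\nu+l'}=D+q(l'-l)+i_{l'}$ lies in the interval exactly when $l=l'$, and
then it equals $D+i_l$.
\end{proof}

\begin{prop}\label{prop:numerical}
For each permutation $\pi$ of $\{1,\dotsc,q\}$ there are positive integers
$e_1,\dotsc,e_p$ and $c_0$ such that, for all $n\ge1$ and $c\ge c_0$, there is
an $\varepsilon>0$ with the following property.

Let $r$ be a sufficiently large integer with
$r+\sum_le_l\equiv n+1\pmod c$. Let $S$ be of type
$(\mm_1,\dotsc,\mm_{p+r})$, where the first $p$ blocks have lengths
$e_1,\dotsc,e_p$ and the other $r$ have length $1$. If all the entries of the
blocks exceed a bound depending on $r$, then $S^{(c)}$ has socle degree $s\ge r$
and $\pi$ occurs at least $\varepsilon s$ times in its $h$-vector.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:sums} with $b_{\pi(i)}=i$, and put
\[
e_l:=a_l+1,\qquad M(t):=\prod_{l=1}^p(1+t^{a_l}),\qquad c_0:=\deg M+2.
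\]
Fix $n$ and $c\ge c_0$. The implied constants below depend only on these data,
and not on $r$. By Lemmas \ref{lem:gor} and \ref{lem:block},
\begin{equation}\label{eq:s}
cs=(c+1)r+\sum_{l=1}^p(c+e_l)+(n+1)(c-1)=(c+1)r+O(1).
\end{equation}

Let $\Lambda$ be the product of the numbers $m-1$, where $m$ runs over all the
entries of all the blocks. Keep $r$ fixed and let these entries tend to
infinity. By \eqref{eq:block} and Lemma \ref{lem:gor}, $h_j/\Lambda$ tends to
the coefficient $\eta_j$ of $t^{cj}$ in $(t+t^c)^rW(t)$, where
\[
W(t)=\sum_{d\in\ZZ}w_dt^d:=[c]^{n+1}\prod_{l=1}^p(t^{e_l}+t^c).
\]
Every strict inequality between two of the $\eta_j$ therefore holds between the
corresponding $h_j$ once the entries are large. So it is enough to count the
occurrences of $\pi$ in the sequence
\begin{equation}\label{eq:eta}
\eta_j=\sum_{k=0}^r\binom rk\,w_{cj-r-(c-1)k}.
\end{equation}

We first reduce $W$ modulo $t^{c-1}-1$. Put $\Phi:=1+t+\dotsb+t^{c-2}$. Then
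$[c]\equiv1+\Phi$ and $t\Phi\equiv\Phi$, while
$t^{e_l}+t^c\equiv t(1+t^{a_l})$. It follows that
\[
W(t)\equiv t^pM(t)+\kappa\Phi\pmod{t^{c-1}-1}
\]
for some integer $\kappa$. Since $D+q\le\deg M\le c-2$, we obtain
\begin{equation}\label{eq:residues}
\sum_{d\equiv p+D+i\ (\mathrm{mod}\ c-1)}w_d=\kappa+b_i\qquad(1\le i\le q).
\end{equation}

Now let $0<\delta<1/8$, and let $j$ be an integer such that
\begin{equation}\label{eq:j}
j\equiv r+p+D\pmod{c-1},\qquad s/2-\delta r\le j\le s/2-q.
\end{equation}
Put $k_0:=\lfloor(cj-r)/(c-1)\rfloor$. By \eqref{eq:s},
$|k_0-r/2|\le2\delta r+O(1)$. Fix $i$ with $1\le i\le q$. As $k$ runs over
$\ZZ$, the index $d=c(j+i)-r-(c-1)k$ runs over the residue class appearing in
\eqref{eq:residues}. If $w_d\ne0$, then $k=k_0+O(1)$. For large $r$ all these
$k$ lie in $[0,r]$, and in their range
\[
\binom r{k+1}\Big/\binom rk=\frac{r-k}{k+1}=1+O(\delta+1/r).
\]
Hence $\binom rk=\binom r{k_0}\bigl(1+O(\delta+1/r)\bigr)$ whenever $w_d\ne0$.
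From \eqref{eq:eta} and \eqref{eq:residues} we get
\[
\eta_{j+i}=\binom r{k_0}\bigl(\kappa+b_i+O(\delta+1/r)\bigr)
\qquad(1\le i\le q),
\]
uniformly in $j$.

Fix $\delta$ so small that the error term has absolute value less than $1/2$ for
all large $r$. As $b_{\pi(i)}=i$, the permutation $\pi$ then occurs at every $j$
satisfying \eqref{eq:j}. There are $\delta r/(c-1)+O(1)$ such indices. By
\eqref{eq:s} we have $r\le s\le2r$ for large $r$, so
$\varepsilon=\delta/(2c)$ has the required property.
\end{proof}

\subsection{Smooth liftings}

In this subsection $\KK=\CC$ and $\p^n=\operatorname{Proj}P$. For a finite
morphism $f\colon X\to\p^n$ we write $\OO_X(j):=f^*\OO_{\p^n}(j)$, and we
consider the $P$-algebra $\Gamma(X):=\bigoplus_{j\in\ZZ}H^0(X,\OO_X(j))$.

\begin{df}
A \emph{split cover} is a finite morphism $f\colon X\to\p^n$, with $X$ a smooth
irreducible variety, such that $f_*\OO_X$ is the direct sum of $\OO_{\p^n}$ and
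of line bundles of negative degree.
\end{df}

For a split cover, $\Gamma(X)$ is a normal domain and a free $P$-module.
Composing $f$ with an automorphism of $\p^n$ changes neither the ring
$\Gamma(X)$ nor its ideal $(\theta_0,\dotsc,\theta_n)$.

\begin{lem}\label{lem:product}
Let $f_i\colon X_i\to\p^n$, $1\le i\le N$, be split covers. After composing each
$f_i$ with a general automorphism of $\p^n$, the fibre product $X$ of the $X_i$
over $\p^n$ is a split cover, and
$\Gamma(X)=\Gamma(X_1)\otimes_P\dotsb\otimes_P\Gamma(X_N)$.
\end{lem}

\begin{proof}
By Kleiman's theorem \cite[Theorem III.10.8]{H}, the fibre product of two smooth
complex varieties over $\p^n$ is smooth once one of the two maps is composed
with a general automorphism. By induction, $X$ is smooth. The direct image of
$\OO_X$ is $\bigotimes_i(f_i)_*\OO_{X_i}$. This gives the required splitting and
the formula for $\Gamma(X)$. It also gives $h^0(X,\OO_X)=1$, so $X$ is
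connected, hence irreducible.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $\mm_1,\dotsc,\mm_N$ be blocks of length at most $c/n$, with all entries
divisible by $n$. Then there is a split cover $X\to\p^n$ such that $\Gamma(X)$
is of type $(\mm_1,\dotsc,\mm_N)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:product} it suffices to treat one block
$\mm=(m_1,\dotsc,m_e)$.

Let $Y_i$ be $\p^1\times\p^{n-1}$, embedded in $\p^{m_i+n-1}$ by
$\OO(m_i/n,1)$. This is a rational normal scroll of degree $m_i$. It is
projectively normal, and its coordinate ring is Cohen--Macaulay with $h$-vector
$(1,m_i-1)$. So a general linear projection $f_i\colon Y_i\to\p^n$ is a split
cover, and $\Gamma(Y_i)$ is a lifting of the $i$-th tensor factor of $B(\mm)$.

Put $\cL_i:=\omega_{Y_i}(n)$. Duality for finite morphisms
\cite[Exercises III.6.10 and III.7.2]{H} identifies $(f_i)_*\omega_{Y_i}$ with
$((f_i)_*\OO_{Y_i})^\vee(-n-1)$. Thus
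\begin{equation}\label{eq:duality}
(f_i)_*\cL_i\cong\bigl((f_i)_*\OO_{Y_i}\bigr)^\vee(-1)
\end{equation}
as modules over $(f_i)_*\OO_{Y_i}$.

Let $f\colon Y\to\p^n$ be the fibre product of the $Y_i$ given by Lemma
\ref{lem:product}, and let $\cL$ be the tensor product of the pull-backs of the
$\cL_i$. Then $\Gamma(Y)$ is a lifting of $B(\mm)$. By \eqref{eq:duality},
$f_*\cL\cong(f_*\OO_Y)^\vee(-e)$ as modules over $f_*\OO_Y$.

The line bundle $\cM:=\cL^{-1}(c)$ is the tensor product of $\OO_Y(c-ne)$ and of
the pull-backs of the bundles $\omega_{Y_i}^{-1}=\OO(2,n)$. Since $c\ge ne$, it
is globally generated. By Bertini's theorem, $\cM^{\otimes2}$ has a section with
smooth zero divisor. Let $X\to Y$ be the corresponding double cover. Then $X$ is
smooth, and the direct image of $\OO_X$ on $Y$ is $\OO_Y\oplus\cL(-c)$.
Therefore
\[
\Gamma(X)=\Gamma(Y)\oplus\operatorname{Hom}_P(\Gamma(Y),P)(-c-e)
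\]
as $\Gamma(Y)$-modules, and the product of two elements of the second summand
lies in the first. The second summand is free over $P$, with generators of
degree at least $c$. So $X$ is connected and is a split cover.

Modulo $(\theta_0,\dotsc,\theta_n)$ we obtain $B(\mm)\oplus B(\mm)^\vee$, with
the grading of Subsection \ref{ssec:blocks}. The product of two elements of
$B(\mm)^\vee$ lies in the part of $B(\mm)$ of degree at least $2c>e$, which is
zero. Hence $\Gamma(X)$ is a lifting of $A(\mm)$.
\end{proof}

\subsection{Monomial liftings}

Now $\KK$ is arbitrary, $n=1$ and $P=\KK[x,y]$. We work in the group algebra
$\KK[\QQ^2]$. It is a domain, with a basis of monomials $x^\alpha y^\beta$,
$\alpha,\beta\in\QQ$, and we give such a monomial the degree $\alpha+\beta$.

\begin{prop}\label{prop:monomial}
Let $\mm_1,\dotsc,\mm_N$ be blocks of length at most $c/5$. Assume that their
entries, taken all together, are odd and pairwise coprime. Then $\KK[\QQ^2]$ has
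a $P$-subalgebra of type $(\mm_1,\dotsc,\mm_N)$ which is spanned by monomials.
\end{prop}

\begin{proof}
Let $e_l$ be the length of $\mm_l$, and set $e:=\max_le_l$ and $g:=2e+1$. Put
\[
v_l:=x^{g+2^{-l}}\,y^{c+e_l-g-2^{-l}}\qquad(1\le l\le N),\qquad v_0:=1.
\]
Then $v_1^2=x^{2g+1}y^{2c+2e_1-2g-1}$, and
$v_l^2=x^gy^{c+2e_l-e_{l-1}-g}\,v_{l-1}$ for $l\ge2$. Since $c\ge5e$, it follows
that
\begin{equation}\label{eq:square}
v_l^2\in(xy)^g\,P\,v_{l-1}\qquad(1\le l\le N).
\end{equation}

Fix $l$ and write $\mm_l=(m_1,\dotsc,m_{e_l})$. We regard the indices $a$ of
Subsection \ref{ssec:blocks} as elements of $\prod_i\ZZ/m_i\ZZ$. Define
$\zeta_{i,0}:=1$ and
\[
\zeta_{i,b}:=x^{b/m_i}y^{1-b/m_i}\ \ (0<b<m_i),\qquad
\zeta_a:=\prod_i\zeta_{i,a_i},\qquad \zeta_a^*:=v_l/\zeta_a.
\]
Let $\cB_l$ be the set of all the $\zeta_a$ and $\zeta_a^*$. These monomials
have the same degrees as $z_a$ and $z_a^*$, and $\cB_l$ contains $1$ and $v_l$.

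For $0<b,b'<m_i$, the product $\zeta_{i,b}\zeta_{i,b'}$ equals
$y\zeta_{i,b+b'}$, $xy$ or $x\zeta_{i,b+b'-m_i}$, according as $b+b'$ is less
than, equal to or greater than $m_i$. Hence
\begin{equation}\label{eq:table}
\zeta_a\zeta_{a'}=\rho_{a,a'}\,\zeta_{a+a'},\qquad
\zeta_a\zeta_{a+a'}^*=\rho_{a,a'}\,\zeta_{a'}^*,
\end{equation}
where $\rho_{a,a'}$ is a monomial of $P$, equal to $1$ exactly when $a$ and $a'$
have disjoint supports. The second formula is a rearrangement of the first.
Moreover $\zeta_a\zeta_{-a}=(xy)^{|a|}$, and $|a|+|a'|<g$. So
\eqref{eq:square} and \eqref{eq:table} give
\begin{equation}\label{eq:dualproduct}
\zeta_a^*\zeta_{a'}^*=v_l^2\,\zeta_{-a}\zeta_{-a'}\,(xy)^{-|a|-|a'|}
\in xy\,P\,v_{l-1}\,\zeta_{-a-a'}.
\end{equation}

Let $S^{[l]}$ be the $P$-module generated by the products
$\beta_1\dotsm\beta_l$ with $\beta_i\in\cB_i$, and let $S^{[0]}=P$. We have
$v_{l-1}\in S^{[l-1]}$. So \eqref{eq:table} and \eqref{eq:dualproduct} show, by
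induction on $l$, that each $S^{[l]}$ is a ring. Put $S:=S^{[N]}$.

The products $\beta_1\dotsm\beta_N$ form a basis of $S$ over $P$, because their
exponents of $x$ have distinct classes in $\QQ/\ZZ$. Indeed, the $2$-primary
part of this class is the sum of $2^{-l}$ over those $l$ for which $\beta_l$ is
starred, and so it determines which factors are starred. The odd part then
determines all the indices $a$, since the entries of the blocks are pairwise
coprime.

By \eqref{eq:table} and \eqref{eq:dualproduct}, the rule $z_a\mapsto\zeta_a$,
$z_a^*\mapsto\zeta_a^*$ defines a graded homomorphism $A(\mm_l)\to S/(x,y)$ for
each $l$. The induced map $\bigotimes_lA(\mm_l)\to S/(x,y)$ takes a basis to a
basis, so it is an isomorphism.
\end{proof}

\subsection{Domains with prescribed patterns}

We can now prove the Main Theorem.

\begin{thm}\label{thm:main}
Fix a permutation $\pi$ and one of the following classes of standard graded
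domains:
\begin{enumerate}
\item the coordinate rings of smooth projectively normal complex varieties of a
given dimension $n\ge1$;
\item the coordinate rings of projective monomial curves over a given field.
\end{enumerate}
Then there is an $\varepsilon>0$ such that, for infinitely many $s$, the class
contains a Gorenstein ring of socle degree $s$ which is defined by a Gr\"obner
basis of quadrics and in whose $h$-vector $\pi$ occurs at least $\varepsilon s$
times.
\end{thm}

\begin{proof}
In case (2) put $n=1$. Take $e_1,\dotsc,e_p$ and $c_0$ from Proposition
\ref{prop:numerical}, and fix $c\ge c_0$ such that $c\ge\max(n,5)\,e_l$ for all
$l$. Let $\varepsilon$ be given by the same proposition, and let $r$ be any
sufficiently large integer with $r+\sum_le_l\equiv n+1\pmod c$. Choose $p$
blocks of lengths $e_1,\dotsc,e_p$ and $r$ blocks of length $1$, with
sufficiently large entries. We take these entries to be multiples of $n$ in case
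(1), and distinct odd primes in case (2).

Propositions \ref{prop:smooth} and \ref{prop:monomial} provide a domain $S$ of
this type. By Corollary \ref{cor:type}, $R:=S^{(c)}$ is a standard graded
Gorenstein domain defined by a Gr\"obner basis of quadrics. By Proposition
\ref{prop:numerical}, its socle degree $s$ is at least $r$, and $\pi$ occurs at
least $\varepsilon s$ times in its $h$-vector.

In case (1), $R$ is the section ring of the ample line bundle $\OO_X(c)$ on a
smooth variety $X$ of dimension $n$. As $R$ is generated in degree one,
$\OO_X(c)$ is very ample and embeds $X$ as a projectively normal variety with
coordinate ring $R$.

In case (2), $R$ has dimension two and is generated by monomials
$x^\alpha y^{c-\alpha}$ with $\alpha\in\QQ$. Here $0\le\alpha\le c$, because $R$
is integral over $\KK[x^c,y^c]$. After clearing the denominators of the
exponents, $R$ becomes the coordinate ring of a projective monomial curve.
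\end{proof}

\begin{rmk}
The theorem cannot be strengthened in either of the following two directions.
First, the semigroup rings in (2) cannot be replaced by normal ones, of any
dimension, since these have unimodal $h$-vectors by \cite[Corollary 7]{BR} and
\cite[Theorem 1.4]{APP}. Secondly, unlike in the Artinian theorem of \cite{HN},
one cannot prescribe the order of the whole first half of the $h$-vector: the
Gorenstein rings in (1) satisfy $h_1\le h_i$ for $1\le i<s$, by
\cite[Proposition 3.4]{S3}.
\end{rmk}

\begin{rmk}\label{rmk:HM}
The two rings of \cite{HM} are not quadratic, hence not Koszul. The first is the
eighth Veronese subring of $C[y]/(y^6-u^{42}-v^{42})$, where $C$ is standard
graded with linear system of parameters $u,v$, and $\deg y=7$. Its generators
have degree at most one in $y$. So the quadratic relations among them already
hold in $C[y]$, where $u^8$, $v^8$ and $uy$ are algebraically independent. These
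relations therefore do not define a curve. The second is a monomial curve whose
two largest exponents are $126$ and $508$. No quadratic relation involves the
generator with exponent $508$, so the quadrics define a cone.
\end{rmk}

\begin{cor}\label{cor:valleys}
In each of the two classes of Theorem \ref{thm:main} there are, for some
$\varepsilon>0$, Koszul Gorenstein domains of arbitrarily large socle degree $s$
such that $h_{j-1}>h_j<h_{j+1}$ for at least $\varepsilon s$ indices $j$. No
Artinian reduction of these rings by linear forms has the weak Lefschetz
property.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $q=3$ and $\pi(1)=2$. In a standard graded
Artinian algebra, if multiplication by a linear form is surjective in one
degree, then it is surjective in all higher degrees. So the weak Lefschetz
property forces the Hilbert function to be unimodal.
\end{proof}

\subsection{The case $c=3$}\label{ssec:example}

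Blocks of length one are enough to violate unimodality. Take $n=1$, $c=3$ and
$23$ blocks equal to $(m)$. The curve $X$ of Proposition \ref{prop:smooth} is
then a fibre product over $\p^1$ of $23$ hyperelliptic curves. Each of them is a
double cover, with $4m+4$ branch points, of a rational normal curve of degree
$m$.

Since $23\equiv2\pmod3$, Corollary \ref{cor:type} applies to
$R=\Gamma(X)^{(3)}$. By Lemma \ref{lem:gor} we have $s=32$, and
$h_j/(m-1)^{23}$ is the coefficient of $t^{3j}$ in
\[
\Bigl(t+t^3+\frac{1+t^4}{m-1}\Bigr)^{23}(1+2t+3t^2+2t^3+t^4).
\]
For $j=15$ and $j=16$ the limits of this coefficient as $m\to\infty$ are
\begin{align*}
\eta_{15}&=\binom{23}{9}+3\binom{23}{10}+\binom{23}{11}=5\,601\,466,\\
\eta_{16}&=2\binom{23}{11}+2\binom{23}{12}=5\,408\,312.
\end{align*}
Take $m=4001$. All the terms neglected in the limit are non-negative, and the
coefficients of the second factor are at most $3$. Hence
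\[
0\le\frac{h_j}{4000^{23}}-\eta_j
\le3\cdot2^{23}\Bigl(\bigl(1+\tfrac1{4000}\bigr)^{23}-1\Bigr)<151\,000.
\]
As $\eta_{15}-\eta_{16}=193\,154$, the ring $R$ is a two-dimensional normal
Koszul Gorenstein domain with
\[
h_{15}>h_{16}<h_{17}.
\]
We do not know the least socle degree of a Koszul Gorenstein domain whose
$h$-vector is not unimodal.

\end{document}
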